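# A short proof of periodic approximation of exceptional Lyapunov exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backes and Dragičević proved that the exceptional Lyapunov exponents of a quasi-compact Hölder cocycle of Banach space operators, over a homeomorphism with the Anosov closing property, are approximated by those of periodic orbits. The operators need not be injective. We give a short proof of this theorem in full generality. We cut the orbit at its returns to a set on which the Oseledets splitting is almost constant. After rescaling the cocycle, one fixed function $\|Pv\|-\|v-Pv\|$ increases across every block of the closed orbit, and a dimension count finishes the proof.

## 1. Introduction

### Setting

Let $f$ be a homeomorphism of a compact metric space $M$. We assume the *Anosov closing property*: there are $C,\theta,\varepsilon_0>0$ such that, whenever $\operatorname{dist}(x,f^nx)<\varepsilon_0$, some point $p=f^np$ satisfies

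$$
\operatorname{dist}(f^jx,f^jp)\le Ce^{-\theta\min(j,n-j)}\operatorname{dist}(x,f^nx),\qquad 0\le j\le n. \tag{1}
$$

Let $\mathcal B$ be a Banach space, not necessarily separable, and let $A$ be an $\alpha$-Hölder map from $M$ to the bounded operators on $\mathcal B$. Fix $R\ge1$ such that

$$
\|A(x)\|\le R,\qquad \|A(x)-A(y)\|\le R\operatorname{dist}(x,y)^\alpha .
$$

Write $A^n(x)=A(f^{n-1}x)\cdots A(x)$. For an ergodic invariant probability measure $\nu$, the limits

$$
\lambda(\nu)=\lim_{n\to\infty}\tfrac1n\log\|A^n(x)\|,\qquad
\kappa(\nu)=\lim_{n\to\infty}\tfrac1n\log\|A^n(x)\|_{\rm ic}
$$

exist and are constant $\nu$-almost everywhere. Here $\|T\|_{\rm ic}$ is the infimum of the radii $r$ for which the image of the unit ball under $T$ is covered by finitely many $r$-balls. The cocycle is *quasi-compact* for $\nu$ if $\kappa(\nu)<\lambda(\nu)$.

The exponents are defined by the following theorem of Froyland, Lloyd and Quas, which is also the starting point of [BD].

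**Multiplicative ergodic theorem** ([FLQ, Theorem 17]). *Suppose $\kappa(\nu)<\lambda(\nu)$. There are $l\in\{1,2,\dots,\infty\}$ numbers $\lambda(\nu)=\lambda_1>\lambda_2>\cdots>\kappa(\nu)$, which tend to $\kappa(\nu)$ if $l=\infty$, with the following property. Put $\lambda_{l+1}=\kappa(\nu)$ if $l<\infty$. On an invariant set of full measure, for each integer $0\le i\le l$, there is a splitting*

$$
\mathcal B=E_1(x)\oplus\cdots\oplus E_i(x)\oplus V_{i+1}(x)
$$

*such that:*

1. *$E_j(x)$ has constant finite dimension $d_j\ge1$, and $A(x)E_j(x)=E_j(fx)$. For $0\ne v\in E_j(x)$, we have $\frac1n\log\|A^n(x)v\|\to\lambda_j$.*
2. *$V_{i+1}(x)$ is closed, and $\limsup\frac1n\log\|A^n(x)v\|\le\lambda_{i+1}$ for $v\in V_{i+1}(x)$.*
3. *The projection onto $E_1(x)\oplus\cdots\oplus E_i(x)$ along $V_{i+1}(x)$ is norm-continuous in $x$ on compact sets of measure arbitrarily close to $1$.*

Item 3 is the $\nu$-continuity of the splitting, expressed through projections [FLQ, Lemmas 6 and 9].

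The numbers $\lambda_j$ with $j\le l$ are the *exceptional Lyapunov exponents*. Let $\gamma_1(\nu)\ge\gamma_2(\nu)\ge\cdots$ list them with multiplicities $d_j$. For the invariant probability measure on the orbit of a periodic point $p$, we write $\lambda(p)$, $\kappa(p)$ and $\gamma_j(p)$.

From now on, fix an ergodic measure $\mu$ for which $A$ is quasi-compact. The symbols $l,\lambda_j,d_j$ refer to $\mu$.

**Theorem A** (Backes–Dragičević [BD, Theorem 2.5]). *For each integer $1\le s\le l$ there are periodic points $p_k$, for whose orbit measures $A$ is quasi-compact, such that*

$$
\gamma_j(p_k)\longrightarrow\gamma_j(\mu)\qquad\text{for }1\le j\le d_1+\cdots+d_s .
$$

### Previous work

For invertible matrices, Theorem A is due to Kalinin [K] and independently to Dai [D], following work of Wang and Sun [WS] on hyperbolic measures. Backes [B] treated non-invertible matrices.

For invertible Banach cocycles, Kalinin and Sadovskaya [KS] approximated the extreme exponents using norms of periodic products. They also showed that approximation by periodic exponents can fail without quasi-compactness. Bochi [Bo] showed that Hölder continuity cannot be weakened to continuity.

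Backes, Rilho Lemos and Rocha [BLR] recently gave a simpler argument for invertible matrix cocycles that admit invariant holonomies. It uses the holonomies, graph transforms and an invariant flag, and it does not cover general Hölder cocycles.

The only proof of the full Theorem A that I know is that of [BD]. It first establishes tempered bounds for growth and angles, and then constructs Lyapunov norms. It obtains lower bounds for the exponents, one after another, from a hierarchy of cones. Its upper bounds come from semicontinuity of sums of exponents.

### What is new

The contribution of this paper is the proof. It uses no tempered estimates, Lyapunov norms, volume growth, semicontinuity or induction over the exponents. Two elementary facts, Lemmas 2 and 3, take their place.

For $a\in\mathbb R$, put

$$
A_a^n(x)=e^{-an}A^n(x),\qquad
S_a(x)=\{v\in\mathcal B: A_a^n(x)v\to0\},\qquad
D(a)=\#\{j:\gamma_j(\mu)>a\}.
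$$

Call $a$ a *threshold* if $a>\kappa(\mu)$ and $a$ is not an exponent of $\mu$. We prove the following statement. It gives the upper bounds, the lower bounds and quasi-compactness at the periodic orbit together.

**Theorem B.** *For every finite set $\Theta$ of thresholds there is a periodic point $p$ such that, for each $a\in\Theta$, the subspace $S_a(p)$ is closed and has codimension $D(a)$.*

We use the multiplicative ergodic theorem, in the form above and in its classical matrix form. All other tools are textbook measure theory, ergodic theory and functional analysis. No result of [BD] is used.

Several ideas come from earlier work. Closing an orbit that returns to a set of uniformity is the scheme of [K]. Frequent returns to a good set, with crude bounds between returns, are used in [KS] to prove temperedness. Increasing indefinite functions go back to Lewowicz [L] and Wojtkowski [W]. Lemma 3 is a Banach space variant of the inertia theorems for Stein's inequality; see [C].

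## 2. Three lemmas

For a threshold $a$, let $i\ge0$ be the number of distinct exponents of $\mu$ above $a$. Let $P_a(x)$ be the corresponding projection in item 3. Its rank is $D(a)$.

The first lemma is the standard fact that the growth estimates in the multiplicative ergodic theorem are uniform in the vector. We include a proof for completeness.

**Lemma 1.** *Let $a$ be a threshold. For almost every $x$ and every $\Gamma>0$, all sufficiently large $m$ satisfy*

$$
\|A_a^m(x)u\|\ge\Gamma\|u\|,\qquad \|A_a^m(x)w\|\le\Gamma^{-1}\|w\| \tag{2}
$$

*for all $u\in\operatorname{im}P_a(x)$ and $w\in\ker P_a(x)$.*

*Proof.* Take $b\in(\lambda_{i+1},a)$. By the uniform boundedness principle, the restrictions of $A_b^m(x)$ to $V_{i+1}(x)$ are bounded uniformly in $m$. This gives the second inequality.

For the first, let $E(x)=\operatorname{im}P_a(x)$, and assume its real dimension $k$ is positive. We put bounded coordinates on $E$. By item 3, a set of full measure splits into countably many Borel pieces, each containing a point $y$ such that $\|P_a(x)-P_a(y)\|\le\frac12$ throughout the piece. An Auerbach basis gives an isomorphism $J_y:\mathbb R^k\to E(y)$ with $\|J_y^{\pm1}\|\le\sqrt k$. On that piece, $J_x=P_a(x)J_y$ is an isomorphism onto $E(x)$ with $\|J_x^{\pm1}\|\le2\sqrt k$.

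Thus $G(x)=J_{fx}^{-1}A(x)J_x$ is a bounded measurable matrix cocycle. By item 1, every nonzero vector has growth rate at least $\lambda_i$ under $G$.

The classical Oseledets theorem [R, Theorem 1.6] says that $(G^n(x)^*G^n(x))^{1/(2n)}$ converges almost everywhere, and that the logarithms of the eigenvalues of the limit are the growth rates of nonzero vectors. Hence the least singular value of $G^n(x)$ has growth rate at least $\lambda_i>a$. Since $J_x^{\pm1}$ are uniformly bounded, the first inequality follows. ∎

The second lemma concerns only the base dynamics. It produces blocks on which the shadowing error is exponentially small in the length of the block, at any prescribed rate.

**Lemma 2.** *Let $K$ be a Borel set with $\mu(K)>0$, let $N\ge1$ be an integer, and let $0<\eta<1$. There are a point $x$, times $0=t_0<\cdots<t_r=n$ with $r\ge1$, and a point $p=f^np$ such that every $f^{t_i}x$ lies in $K$, every $m_i=t_{i+1}-t_i$ is at least $N$, and*

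$$
\operatorname{dist}(f^jx,f^jp)\le\eta^{m_i}\qquad\text{for }t_i\le j<t_{i+1}. \tag{3}
$$

*Proof.* For $x\in K$, let $\tau(x)$ be the least positive multiple of $N$ with $f^{\tau(x)}x\in K$. The map $F(x)=f^{\tau(x)}x$ is the first return map of $f^N$ to $K$. Modulo null sets, it is a measure-preserving bijection of $K$. Kac's inequality gives $\int_K\tau\,d\mu\le N$. Neither fact requires $f^N$ to be ergodic.

Define $c>0$ by $\eta^c=e^{-\theta}$. Since $\tau$ is integrable,

$$
\sum_{i\in\mathbb Z}\mu\{x\in K:\tau(F^ix)>c|i|\}
=\sum_{i\in\mathbb Z}\mu\{x\in K:\tau(x)>c|i|\}<\infty .
$$

By the Borel–Cantelli lemma, there are $h>0$ and a set $H\subset K$ of positive measure such that

$$
\tau(F^ix)\le h+c|i|\qquad\text{for all }x\in H,\ i\in\mathbb Z. \tag{4}
$$

Replace $H$ by a subset of positive measure and diameter less than $\min(\varepsilon_0,\eta^h/C)$. By Poincaré recurrence, there are $x\in H$ and $r\ge1$ with $F^rx\in H$. Put

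$$
m_i=\tau(F^ix),\qquad t_i=m_0+\cdots+m_{i-1},\qquad n=t_r,
$$

and let $p$ be given by (1).

Applying (4) at both $x$ and $F^rx$ gives $m_i\le h+c\min(i,r-i)$. If $t_i\le j<t_{i+1}$, then $j\ge i$ and $n-j\ge r-i$. Therefore

$$
\operatorname{dist}(f^jx,f^jp)\le\eta^he^{-\theta\min(i,r-i)}
=\eta^{h+c\min(i,r-i)}\le\eta^{m_i}. \qquad ∎
$$

The third lemma concerns a single operator.

**Lemma 3.** *Let $P$ be a bounded projection of finite rank $D$, and put $q(v)=\|Pv\|-\|v-Pv\|$. Suppose that a bounded operator $T$ and a number $\delta>0$ satisfy*

$$
q(Tv)\ge q(v)+\delta\|v\|\qquad\text{for all }v\in\mathcal B .
$$

*Then the subspace $S=\{v:T^kv\to0\}$ is closed and has codimension $D$.*

*Proof.* The sequence $q(T^kv)$ is nondecreasing. If $v\in S$, it tends to $0$, so all its terms are nonpositive. Conversely, if all its terms are nonpositive, summing the hypothesis along the orbit gives $\delta\sum_{k\ge0}\|T^kv\|\le-q(v)$, so $v\in S$. Hence

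$$
S=\{v:q(T^kv)\le0\text{ for all }k\ge0\}.
$$

This set is closed and meets $\operatorname{im}P$ only in $0$. In particular, $\operatorname{codim}S\ge D$.

Now let $W$ be any subspace of dimension $D+1$. The sets

$$
W_k=\{v\in W:\|v\|=1,\ q(T^kv)\le0\}
$$

are compact and decrease with $k$. Each is nonempty, because $PT^k$ has rank at most $D$ and so annihilates a unit vector of $W$. Their intersection therefore contains a unit vector of $W\cap S$. Since $W$ was arbitrary, $\operatorname{codim}S\le D$. ∎

## 3. Proof of Theorem B

All choices below are made simultaneously for the finitely many $a\in\Theta$.

**Step 1: freeze the projections.** Choose a compact set $K_0$ of positive measure on which every $P_a$ is continuous and the conclusion of Lemma 1 holds. Intersect it with a small closed ball around a point $x_*$ in the support of $\mu|_{K_0}$. We may then assume

$$
\|P_a(y)-P_a(x_*)\|\le\tfrac14\qquad\text{for }y\in K_0 .
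$$

Define

$$
q_a(v)=\|P_a(x_*)v\|-\|v-P_a(x_*)v\|,\qquad L=1+2\max_{a\in\Theta}\|P_a(x_*)\| .
$$

Each $q_a$ is $L$-Lipschitz.

Let $y\in K_0$, $u\in\operatorname{im}P_a(y)$ and $w\in\ker P_a(y)$. Then $\|u-P_a(x_*)u\|\le\frac14\|u\|$ and $\|P_a(x_*)w\|\le\frac14\|w\|$. Consequently,

$$
q_a(u)\ge\tfrac12\|u\|,\qquad q_a(w)\le-\tfrac12\|w\|. \tag{5}
$$

For $N\ge1$, let $K_N$ be the set of points of $K_0$ at which (2) holds with $\Gamma=4L$ for all $m\ge N$ and all $a\in\Theta$. These sets are closed, by continuity of $A$ and $P_a$. By Lemma 1, their union is $K_0$. Fix $N$ such that $K=K_N$ has positive measure.

**Step 2: $q_a$ increases between visits to $K$.** Suppose $y,f^my\in K$ and $m\ge N$. Write $v=u+w$ with $u\in\operatorname{im}P_a(y)$ and $w\in\ker P_a(y)$. Since $A_a^m(y)u\in\operatorname{im}P_a(f^my)$, inequalities (2) and (5) give

$$
\begin{aligned}
q_a(A_a^m(y)v)&\ge q_a(A_a^m(y)u)-L\|A_a^m(y)w\|\ge2L\|u\|-\tfrac14\|w\|,\\
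q_a(v)&\le q_a(w)+L\|u\|\le L\|u\|-\tfrac12\|w\|.
\end{aligned}
$$

Subtracting, and using $L\ge1$, we obtain

$$
q_a(A_a^m(y)v)\ge q_a(v)+\tfrac14\|v\|. \tag{6}
$$

**Step 3: close the orbit.** Choose $\eta\in(0,1)$ such that $2Re^{-a}\eta^\alpha\le1/(8L)$ for every $a\in\Theta$. Apply Lemma 2 to $K$, $N$ and $\eta$.

Consider one block, and write $y=f^{t_i}x$, $z=f^{t_i}p$ and $m=m_i$. We have the telescoping identity

$$
A^m(y)-A^m(z)=\sum_{j=0}^{m-1}A^{m-j-1}(f^{j+1}y)\,\bigl[A(f^jy)-A(f^jz)\bigr]\,A^j(z).
$$

Together with (3) and $m\le2^m$, it gives

$$
\|A_a^m(y)-A_a^m(z)\|\le e^{-am}\,mR^m\eta^{\alpha m}\le(2Re^{-a}\eta^\alpha)^m\le\frac1{8L}.
$$

By (6) and the Lipschitz bound, the operator $T_i=A_a^{m_i}(f^{t_i}p)$ satisfies

$$
q_a(T_iv)\ge q_a(v)+\tfrac18\|v\|\qquad\text{for all }v.
$$

The product $T=T_{r-1}\cdots T_0=A_a^n(p)$ satisfies the same inequality: the first factor increases $q_a$ by at least $\frac18\|v\|$, and the others do not decrease it.

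Since $f^np=p$, we have $A_a^{kn+j}(p)=A_a^j(p)T^k$ for $0\le j<n$. Hence $S_a(p)=\{v:T^kv\to0\}$. By Lemma 3, this subspace is closed and has codimension $\operatorname{rank}P_a(x_*)=D(a)$. ∎

## 4. Proof of Theorem A

Let $\varepsilon>0$ be so small that, for each $i\le s$, the interval $[\lambda_i-2\varepsilon,\lambda_i+2\varepsilon]$ lies above $\kappa(\mu)$ and contains no exponent of $\mu$ other than $\lambda_i$. Put $b=\lambda_s-2\varepsilon$. Let $p$ be given by Theorem B for

$$
\Theta=\{b\}\cup\{\lambda_i\pm\varepsilon:1\le i\le s\}.
$$

**Quasi-compactness at $p$.** Since $S_b(p)$ is closed and has finite codimension, there is a bounded projection $\Pi$ onto it, and $I-\Pi$ has finite rank. By the uniform boundedness principle,

$$
\|A^k(p)\|_{\rm ic}\le\|A^k(p)\Pi\|=O(e^{bk}).
$$

Thus $\kappa(p)\le b$. Also $S_{\lambda_1-\varepsilon}(p)\ne\mathcal B$, so $\lambda(p)\ge\lambda_1-\varepsilon>b$. The multiplicative ergodic theorem therefore applies to the orbit measure of $p$. Its conclusions hold at $p$, which is an atom of that measure.

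**Counting exponents.** For $a>\kappa(p)$, the sum of the spaces $E_j(p)$ with exponent greater than $a$ meets $S_a(p)$ only in $0$. If exactly $k$ distinct exponents of $p$ are at least $a$, then $V_{k+1}(p)\subset S_a(p)$. Hence

$$
\#\{j:\gamma_j(p)>a\}\le\operatorname{codim}S_a(p)\le\#\{j:\gamma_j(p)\ge a\}. \tag{7}
$$

Let $j\le d_1+\cdots+d_s$, so that $\gamma_j(\mu)=\lambda_i$ for some $i\le s$. Then

$$
D(\lambda_i+\varepsilon)<j\le D(\lambda_i-\varepsilon).
$$

By (7) and Theorem B, at least $j$ exponents of $p$, counted with multiplicity, are at least $\lambda_i-\varepsilon$. Fewer than $j$ exceed $\lambda_i+\varepsilon$. So $\gamma_j(p)$ exists and

$$
|\gamma_j(p)-\gamma_j(\mu)|\le\varepsilon .
$$

Letting $\varepsilon\to0$ along a sequence proves Theorem A. ∎

**Remark.** As in [BD], the orbit measures of the $p_k$ can also be made to converge weakly to $\mu$. In Lemma 2, we may take $x$ generic for $\mu$ and then take $r$ arbitrarily large. By (3), the orbit of $p$ stays within $\eta$ of that of $x$ for a full period, and Step 3 allows $\eta$ to be arbitrarily small.

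## References

[B] L. Backes, *On the periodic approximation of Lyapunov exponents for semi-invertible cocycles*, Discrete Contin. Dyn. Syst. 37 (2017), 6353–6368.

[BD] L. Backes and D. Dragičević, *Periodic approximation of exceptional Lyapunov exponents for semi-invertible operator cocycles*, Ann. Acad. Sci. Fenn. Math. 44 (2019), 183–209; arXiv:1708.00487.

[BLR] L. Backes, B. Rilho Lemos and B. Rocha, *Periodic approximation of Lyapunov exponents for cocycles admitting invariant holonomies*, arXiv:2608.23481.

[Bo] J. Bochi, *An isolated Lyapunov exponent*, arXiv:2503.23054.

[C] B. E. Cain, *The inertial aspects of Stein's condition $H-C^{\ast}HC\gg0$*, Trans. Amer. Math. Soc. 196 (1974).

[D] X. Dai, *Exponential closing property and approximation of Lyapunov exponents of linear cocycles*, Forum Math. 23 (2011), 321–347.

[FLQ] G. Froyland, S. Lloyd and A. Quas, *A semi-invertible Oseledets theorem with applications to transfer operator cocycles*, Discrete Contin. Dyn. Syst. 33 (2013), 3835–3860. Numbering follows arXiv:1001.5313.

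[K] B. Kalinin, *Livšic theorem for matrix cocycles*, Ann. of Math. 173 (2011), 1025–1042.

[KS] B. Kalinin and V. Sadovskaya, *Periodic approximation of Lyapunov exponents for Banach cocycles*, Ergodic Theory Dynam. Systems 39 (2019), 689–706.

[L] J. Lewowicz, *Lyapunov functions and topological stability*, J. Differential Equations 38 (1980), 192–209.

[R] D. Ruelle, *Ergodic theory of differentiable dynamical systems*, Publ. Math. IHÉS 50 (1979), 27–58.

[W] M. Wojtkowski, *Invariant families of cones and Lyapunov exponents*, Ergodic Theory Dynam. Systems 5 (1985), 145–161.

[WS] Z. Wang and W. Sun, *Lyapunov exponents of hyperbolic measures and hyperbolic periodic orbits*, Trans. Amer. Math. Soc. 362 (2010), 4267–4282.
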